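\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Isom}{Isom_{q_{ij}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Faithfulness for $q_{ij}$-commuting isometries]{A short proof of faithfulness of the Fock representation for $q_{ij}$-commuting isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Isom$ be the universal $C^*$-algebra of $n$ isometries with $a_i^*a_j=q_{ij}a_ja_i^*$ for $i\neq j$. Kuzmin and Pochekai proved that its Fock representation is faithful when $\max|q_{ij}|<1$. We give an elementary proof, valid for $\max|q_{ij}|\leq 1$, by tensoring each generator with a unilateral shift. We then recover the ideal of compact operators in $\Isom$ and the nuclearity of this algebra.
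\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relations
\[ a_i^*a_j=\delta_{ij}1+q_{ij}a_ja_i^*,\qquad q_{ji}=\overline{q_{ij}},\quad |q_{ij}|\leq 1,\quad i,j=1,\ldots,n, \]
known as $q_{ij}$-CCR, go back to M. Bo\.zejko and R. Speicher \cite{BS}. They interpolate between the canonical commutation and anticommutation relations. When all $q_{ii}$ vanish they read
\begin{equation}\label{rel}
a_i^*a_i=1,\qquad a_i^*a_j=q_{ij}a_ja_i^*\quad (i\neq j),
\end{equation}
and we write $\Isom$ for the universal unital $C^*$-algebra of \eqref{rel}. Its Fock representation $\pi_F$ is the one generated by a vector which all the $a_i^*$ annihilate. The question is whether $\pi_F$ is faithful.

We recall the earlier answers. P. E. T. Jorgensen, L. M. Schmitt and R. F. Werner \cite{JSW94} identified $\Isom$ with the Cuntz--Toeplitz algebra for $\max|q_{ij}|<\sqrt2-1$, and faithfulness follows in this range. The same identification holds for two generators and every $|q_{12}|<1$, see \cite{JPS05}; it was extended to two families of generators in \cite{KOPWY}. For $|q_{ij}|=1$, $i\neq j$, faithfulness is due to D. Proskurin \cite{Pro} and Z. Kabluchko \cite{Kab}.

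A. Kuzmin and N. Pochekai \cite{KP} settled the case of arbitrary $n$ and $\max|q_{ij}|<1$, and we know of no other proof in this generality. They use the conditional expectation of a $\mathbb T^n$-action to pass to the fixed point algebra, and they exhaust this algebra by finite-dimensional subalgebras. On these they apply the theorem of \cite{JPS01} that $\pi_F$ is injective on the underlying $*$-algebra, which rests on strict positivity of the deformed inner product. They also prove that $\Isom$ is nuclear and has an ideal isomorphic to the compact operators.

The proof below uses no group action, no finite-dimensional subalgebras and no algebraic faithfulness theorem. It starts from the observation that \eqref{rel} remains true when $a_i$ is replaced by $a_i\otimes S_i$, where $S_1,\ldots,S_n$ are the coordinate shifts on $\ell^2(\mathbb Z_+^n)$. The resulting representation is generated by vacuum vectors, because the $S_i^*$ lower the degree, so it vanishes on $\ker\pi_F$. It is also faithful, because the $S_i^*$ have common eigenvectors with eigenvalue arbitrarily close to $1$. The sizes of the $q_{ij}$ play no role. Hence the cases $|q_{ij}|<1$ and $|q_{ij}|=1$, and all mixtures of them, are covered together.

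The tools are familiar, and our contribution is to combine them for the relations \eqref{rel}. Tensoring with shifts is a semigroup form of Fell's absorption principle; see \cite[Section 5]{Kak} for its use with product systems. Lemma \ref{vac} is the usual uniqueness argument for the Fock representation, and Lemma \ref{wold} is an easy graded case of the Wold decomposition for Wick algebras \cite[Theorem 1.4.1]{JSW95}. The maps in Lemma \ref{poisson} are Poisson transforms in the spirit of G. Popescu \cite{Pop99}, who used related transforms for unimodular twists in \cite{Pop20}. Tensor powers of the Toeplitz algebra also occur in the faithfulness proof for the twisted CCR in \cite{PS}.

In Section 2 we fix notation and record the basic property of vacuum vectors. In Section 3 we construct the auxiliary representation, and in Section 4 we deduce that $\pi_F$ is faithful. This completes the proof of the main theorem.

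Sections 5 and 6 derive from it the ideal of compact operators and nuclearity. The Bratteli diagram computed in \cite{KP} is not treated here.

\section{Vacuum vectors}

From now on $A=\Isom$, where $q_{ji}=\overline{q_{ij}}$ and $|q_{ij}|\leq1$. Representations are unital $*$-representations on Hilbert spaces. For a multi-index $\mu=(\mu_1,\ldots,\mu_k)$ with entries in $\{1,\ldots,n\}$ put $|\mu|=k$ and $a_\mu=a_{\mu_1}\cdots a_{\mu_k}$, with $a_\emptyset=1$. By \eqref{rel}, a starred letter in a monomial can be moved to the right past an unstarred letter, or cancelled against it. Hence the elements $a_\mu a_\nu^*$ span a dense subspace of $A$.

\begin{definition}
A vector $\eta$ is a vacuum vector of a representation $\rho$ of $A$ if $\rho(a_i^*)\eta=0$ for all $i$. The Fock representation $\pi_F:A\to\mathcal B(\mathcal F)$ is the representation with a cyclic vacuum vector $\Omega$ of norm one.
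\end{definition}

The Fock representation exists for all the parameters considered here, see \cite{BS} and \cite[Theorem 2.6.3]{JSW95}. Its existence is presupposed by the main theorem, and we use nothing about it beyond the definition.

\begin{lemma}\label{vac}
If $\eta$ is a vacuum vector of a representation $\rho$, then
\[ \norm{\rho(x)\eta}=\norm{\pi_F(x)\Omega}\norm{\eta},\qquad x\in A. \]
\end{lemma}
\begin{proof}
The equality $\langle\rho(y)\eta,\eta\rangle=\langle\pi_F(y)\Omega,\Omega\rangle\norm{\eta}^2$ holds for $y=1$. It also holds for $y=a_\mu a_\nu^*$ with $|\mu|+|\nu|>0$, since both sides are then zero. By density it holds for all $y\in A$. Take $y=x^*x$.
\end{proof}

\section{Tensoring the generators with shifts}

In this section we construct a representation $\rho$ of $A$ and establish two of its properties.

Realize $A$ as a unital $C^*$-subalgebra of $\mathcal B(H)$ for some Hilbert space $H$. Let $e_v$, $v\in\mathbb Z_+^n$, be the standard basis of $\ell^2(\mathbb Z_+^n)$, and put $|v|=v_1+\ldots+v_n$. Let $S_i$ be the isometry which acts on this basis by adding $1$ to $v_i$. Then $S_i^*S_j=S_jS_i^*$ for $i\neq j$. Therefore the operators
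\[ b_i=a_i\otimes S_i\quad\text{on}\quad L=H\otimes\ell^2(\mathbb Z_+^n) \]
are isometries, and for $i\neq j$
\[ b_i^*b_j=q_{ij}a_ja_i^*\otimes S_jS_i^*=q_{ij}b_jb_i^*. \]
By universality there is a representation $\rho:A\to\mathcal B(L)$ with $\rho(a_i)=b_i$.

Put $L_m=H\otimes\operatorname{span}\{e_v : |v|\leq m\}$ for $m\geq0$, and $L_{-1}=0$. The union of these closed subspaces is dense in $L$.

\begin{lemma}\label{wold}
$L_m$ is contained in the closed span of the vectors $\rho(a_\mu)\eta$, where $|\mu|\leq m$ and $\eta$ is a vacuum vector of $\rho$.
\end{lemma}
\begin{proof}
For $m\geq 0$ we have $b_iL_{m-1}\subset L_m$ and $b_i^*L_m\subset L_{m-1}$. Suppose that $\eta\in L_m$ is orthogonal to $\sum_i b_iL_{m-1}$. Then each $b_i^*\eta$ belongs to $L_{m-1}$ and is orthogonal to $L_{m-1}$, so it is zero. Thus $L_m$ is the orthogonal sum of the closure of $\sum_i b_iL_{m-1}$ and a space of vacuum vectors. The claim follows by induction on $m$.
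\end{proof}

For $0<r<1$ consider the unit vector
\[ \xi_r=(1-r^2)^{n/2}\sum_{v\in\mathbb Z_+^n}r^{|v|}e_v, \]
which satisfies $S_i^*\xi_r=r\xi_r$ for all $i$. Define an isometry $V_r:H\to L$ and a completely positive contraction $\Phi_r:A\to\mathcal B(H)$ by
\[ V_rh=h\otimes\xi_r,\qquad \Phi_r(x)=V_r^*\rho(x)V_r. \]

\begin{lemma}\label{poisson}
For every $x\in A$ we have $\Phi_r(x)\in A$, and $\Phi_r(x)\to x$ in norm as $r\to1$.
\end{lemma}
\begin{proof}
Since $b_i^*V_r=rV_ra_i^*$, we get
\[ \Phi_r(a_\mu a_\nu^*)=r^{|\mu|+|\nu|}a_\mu a_\nu^*. \]
So both claims hold on a dense subspace of $A$. They extend to $A$ because the $\Phi_r$ are contractions.
\end{proof}

\section{Faithfulness of the Fock representation}

The three lemmas now give the main result.

\begin{theorem}\label{main}
The Fock representation of $\Isom$ is faithful whenever $\max|q_{ij}|\leq1$.
\end{theorem}
\begin{proof}
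Let $\pi_F(x)=0$. By Lemma \ref{vac}, for every multi-index $\mu$ and every vacuum vector $\eta$ of $\rho$,
\[ \norm{\rho(x)\rho(a_\mu)\eta}=\norm{\pi_F(xa_\mu)\Omega}\norm{\eta}=0. \]
Hence $\rho(x)=0$ by Lemma \ref{wold}. Then $x=\lim_{r\to1}V_r^*\rho(x)V_r=0$ by Lemma \ref{poisson}.
\end{proof}

\begin{remark}
The hypothesis $q_{ii}=0$ was used in constructing $\rho$. Since $S_iS_i^*\neq1$, tensoring with $S_i$ does not preserve the relation $a_i^*a_i=1+q_{ii}a_ia_i^*$ when $q_{ii}\neq0$. The argument therefore does not decide faithfulness for general $q_{ij}$-CCR.
\end{remark}

\section{The ideal of compact operators}

In this section we show that $\pi_F(A)$ contains the algebra $\mathcal K(\mathcal F)$ of compact operators. The first step combines the finite-dimensionality observed in \cite[Section 7]{KP} with the spectral projection used by K. Dykema and A. Nica \cite{DN}.

\begin{proposition}\label{proj}
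The vacuum vectors of $\pi_F$ form the line $\mathbb C\Omega$, and there is a projection $p\in A$ such that $\pi_F(p)$ is the projection onto this line.
\end{proposition}
\begin{proof}
A vacuum vector orthogonal to $\Omega$ is orthogonal to every $\pi_F(a_\mu)\Omega$. These vectors span a dense subspace of $\mathcal F$, so the first claim follows.

Put $R=\sum_i a_ia_i^*$. Let $W$ be the span of those $a_\mu a_\nu^*$ for which $\mu$ has no repeated entries and $|\nu|=|\mu|$. This space is finite-dimensional and contains $1$. Take such a monomial and move $a_i^*$ to the right in $a_ia_i^*a_\mu a_\nu^*$. If $i$ occurs in $\mu$, the result is a multiple of $a_ia_{\mu'}a_\nu^*$, where $\mu'$ is $\mu$ with $i$ deleted. Otherwise it is a multiple of $a_ia_\mu(a_\nu a_i)^*$. In both cases it lies in $W$, so $RW\subset W$.

Thus all powers of $R$ lie in $W$. It follows that $R$ is a root of a nonzero polynomial and has finite spectrum, so $p=\chi_{\{0\}}(R)$ belongs to $A$. Finally, $\pi_F(p)$ is the projection onto $\ker\pi_F(R)=\bigcap_i\ker\pi_F(a_i^*)=\mathbb C\Omega$.
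\end{proof}

The space $\mathcal F$ is separable. It is infinite-dimensional, since $\pi_F(a_1)$ is a non-unitary isometry.

\begin{theorem}\label{ideal}
The element $p$ is the only nonzero projection in $\Isom$ with $pa_i=0$ for all $i$. The representation $\pi_F$ maps the closed ideal generated by $p$ isomorphically onto $\mathcal K(\mathcal F)$.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, a projection $p'\in A$ satisfies $p'a_i=0$ for all $i$ exactly when the range of $\pi_F(p')$ consists of vacuum vectors. By Proposition \ref{proj} this means that $p'=0$ or $p'=p$.

For $x,y\in A$, the operator $\pi_F(xpy^*)$ is $\zeta\mapsto\langle\zeta,\pi_F(y)\Omega\rangle\,\pi_F(x)\Omega$. As $\Omega$ is cyclic, these operators span a dense subspace of $\mathcal K(\mathcal F)$. Since $\pi_F$ is isometric, the second claim follows.
\end{proof}

\section{Nuclearity}

A $C^*$-algebra is nuclear if and only if its identity map is a point-norm limit of maps which factor through matrix algebras by completely positive contractions \cite[Theorem 3.8.7]{BO}. We obtain such maps by cutting down $\Phi_r$, much as in the standard proof for amenable groups \cite[Section 2.6]{BO}.

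\begin{theorem}
$\Isom$ is nuclear whenever $\max|q_{ij}|\leq1$.
\end{theorem}
\begin{proof}
By Theorem \ref{ideal} there is a projection $p_m\in A$ such that $\pi_F(p_m)$ projects onto the finite-dimensional space $\mathcal F_m=\operatorname{span}\{\pi_F(a_\mu)\Omega : |\mu|\leq m\}$. The same theorem and Theorem \ref{main} show that $p_mAp_m\simeq\mathcal B(\mathcal F_m)$ is a matrix algebra.

For $|\mu|\leq m$ we have $\pi_F((1-p_m)a_\mu)\Omega=0$. By Lemmas \ref{vac} and \ref{wold}, the projection $\rho(1-p_m)$ vanishes on $L_m$. Hence
\[ \norm{\rho(1-p_m)V_r}\leq\varepsilon_{r,m}:=\Big(\sum_{|v|>m}|\langle\xi_r,e_v\rangle|^2\Big)^{1/2}, \]
and $\varepsilon_{r,m}\to0$ as $m\to\infty$ for each fixed $r$. Writing $x-p_mxp_m=(1-p_m)x+p_mx(1-p_m)$, we obtain
\[ \norm{x-\Phi_r(p_mxp_m)}\leq\norm{x-\Phi_r(x)}+2\varepsilon_{r,m}\norm{x}. \]
By Lemma \ref{poisson}, the right side can be made arbitrarily small on any finite subset of $A$ by choosing first $r$ and then $m$. The map $x\mapsto\Phi_r(p_mxp_m)$ is a composition of completely positive contractions $A\to p_mAp_m\to A$, so $A$ is nuclear.
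\end{proof}

\end{document}
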